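\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\re}{{\rm e}}

\begin{document}

\begin{center}
\Large
{\bf An elementary derivation of the Dirichlet to Neumann map
for the Schr\"odinger equation with a moving boundary}

\vspace{3mm}
\large Claude. Autonomous unpublished manuscript
\end{center}
\normalsize

\begin{abstract}
We give short proofs of the two results of Fokas and Pelloni on the linear
Schr\"odinger equation with a moving boundary: the Volterra equation for the
Neumann boundary value, and the inversion formula for the associated integral
transform. The first follows from one application of Green's theorem to a
bounded differential form, and holds for every continuously differentiable
boundary. The second follows by translating a contour to the saddle point.
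Neither proof needs the d-bar formalism, jump relations or a regularisation.
One constant and one sign in the original statements have to be corrected.
\end{abstract}

\section{Introduction}

We give a direct derivation of the generalised Dirichlet to Neumann map
studied by Fokas and Pelloni in \cite{FP}. Let $T>0$, let $l\in C^1[0,T]$ be
a real function with $l(0)=0$, and set
$$
{\bf D}=\{(x,t):\ 0<t<T,\ x>l(t)\}.
$$
In \cite{FP} the function $l$ is also required to be monotonic and of class
$C^2$, with $l''>0$. The problem is
\begin{equation}\label{ibvp}
iq_t+q_{xx}=0\ \mbox{ in }{\bf D},\qquad
q(x,0)=q_0(x),\qquad q(l(t),t)=f_0(t),
\end{equation}
with $q_0(0)=f_0(0)$, and the aim is to recover $f_1(t)=q_x(l(t),t)$ from
$q_0$ and $f_0$.

As in \cite{FP}, we start from a smooth, decaying solution. The amount of
smoothness and decay is left unspecified there. Here a {\em solution} is a
function $q\in C(\overline{\bf D})\cap C^2({\bf D})$ satisfying (\ref{ibvp}),
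such that $q_x$ and $q_t$ are bounded and extend continuously to
$\overline{\bf D}\setminus\{(0,0)\}$, and $q_t\to0$ as $x\to\infty$ at each
fixed time. The derivatives may be discontinuous at the origin, so this
definition does not build in any further compatibility condition.

The function $f_1$ is determined by the Volterra equation
\begin{equation}\label{volterra}
\pi f_1(t)=\int_0^tJ(s,t)f_1(s)\,ds
+\sqrt{\pi}\,\re^{-i\pi/4}\,[{\cal I}(t)-{\cal B}(t)],\qquad 0<t<T,
\end{equation}
in which the data enter through
$$
{\cal I}(t)=\frac1{\sqrt t}\int_0^\infty
\re^{\frac{i(x-l(t))^2}{4t}}q_0'(x)\,dx,\qquad
{\cal B}(t)=\int_0^t
\frac{\re^{\frac{i(l(t)-l(s))^2}{4(t-s)}}}{\sqrt{t-s}}\,f_0'(s)\,ds,
$$
and the kernel is
\begin{equation}\label{kernel}
J(s,t)=\sqrt{\pi}\,\re^{-i\pi/4}\,\frac{m\,\re^{i(t-s)m^2}}{\sqrt{t-s}},
\qquad m=m(s,t)=\frac{l(t)-l(s)}{2(t-s)}.
\end{equation}
We put $m(t,t)=l'(t)/2$, which makes $m$ continuous.

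The same kernel governs the inversion of the transform
\begin{equation}\label{Fdef}
F(k)=\int_0^T\re^{ik^2s-ikl(s)}f(s)\,ds,\qquad k\in\mathbb C.
\end{equation}
Let $c=l'(t)/2$, and let $\Gamma(t)$ be the contour that runs vertically from
$c-i\infty$ to $c$, and then along the real axis to $-\infty$; in \cite{FP}
it is called $\partial\Omega_2^-(t)$. If $l$ is convex, then
\begin{equation}\label{inversion}
\pi f(t)=\int_{\Gamma(t)}\re^{-ik^2t+ikl(t)}F(k)\,k\,dk
+\int_0^tJ(s,t)f(s)\,ds,\qquad 0<t<T.
\end{equation}

Equations (\ref{inversion}) and (\ref{volterra}) are Propositions 2.1 and 3.1
of \cite{FP}, with two corrections. The arXiv version of that paper, to which
all our comments refer, has $3\pi/2$ instead of $\pi$ on the left of both
equations, and ${\cal I}+{\cal B}$ instead of ${\cal I}-{\cal B}$. In that
form the statements are false, see Remarks \ref{rem:const} and
\ref{rem:sign}. The constants in (\ref{volterra}) are not new: they agree
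with those found later for a moving interval in \cite[Proposition 2]{FPX}.
The kernel of \cite{FP} is written as a sum of two integrals, and Remark
\ref{rem:kernel} shows that it equals (\ref{kernel}).

\smallskip
Our proofs rest on two independent observations.

\smallskip
{\bf 1.} {\em The corner of $\Gamma(t)$ can be moved to the saddle point
$k=m(s,t)$ at no cost.} After this translation the $k$-integral in
(\ref{inversion}) is explicit. It consists of a Dirichlet kernel, which
produces $\pi f(t)$, and of two Fresnel integrals, which produce $J$. This is
carried out in Section \ref{sec:inv}.

\smallskip
{\bf 2.} {\em In similarity variables centred at $(l(t),t)$, the PDE is a
conservation law without singularities.} If $q$ is evaluated at the point
$(l(t)+2rz,\,t-r^2)$, then the form
\begin{equation}\label{omega}
\omega=\re^{iz^2}(q_x\,dz-q_t\,dr)
\end{equation}
is closed. The whole line $r=0$ corresponds to the single point $(l(t),t)$,
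so on this line $q_x$ is the constant $f_1(t)$. Equation (\ref{volterra})
says that the integral of $\omega$ around the domain is zero. This is shown
in Section \ref{sec:dtn}, which makes no use of Section \ref{sec:inv}.

\smallskip
The only special integrals needed are those of Dirichlet,
$\int_{-\infty}^\infty\frac{\sin u}{u}\,du=\pi$, and of Fresnel: for
$\tau>0$,
\begin{equation}\label{fresnel}
\int_0^\infty\re^{\pm i\tau\rho^2}d\rho
=\frac12\sqrt{\frac\pi\tau}\,\re^{\pm i\pi/4},\qquad
\sup_{a>0}\left|\int_0^a\re^{\pm i\tau\rho^2}d\rho\right|
\le\frac{C}{\sqrt\tau}.
\end{equation}

\section{The inversion of the integral transform by a translation of the
contour}\label{sec:inv}

\begin{prop}\label{prop:inv}
Let $l\in C^2[0,T]$ with $l''\ge0$, let $f\in C^1[0,T]$, and define $F$ by
(\ref{Fdef}). For $0<t<T$, the integral in (\ref{inversion}) converges as an
improper integral at each end of $\Gamma(t)$, and (\ref{inversion}) holds.
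\end{prop}

\noindent{\bf Proof.} Fix $t$, and write $\sigma=s-t$, $m=m(s)=m(s,t)$ and
\begin{equation}\label{Edef}
E(k,s)=\re^{ik^2(s-t)-ik(l(s)-l(t))}=\re^{-i\sigma m^2}\re^{i\sigma(k-m)^2}.
\end{equation}
Since $E$ is entire in $k$, the integral over the part of $\Gamma(t)$ between
$c-ia$ and $c-b$ is
\begin{equation}\label{trunc}
\int_0^Tf(s)\int_{c-ia}^{c-b}kE(k,s)\,dk\,ds.
\end{equation}
We must find its limit as $a$ and $b$ tend to $+\infty$ independently.

\smallskip
{\bf (a)} We first show that $c$ may be replaced by $m(s)$ in both limits of
the inner integral. This alters (\ref{trunc}) by $R(-b)-R(-ia)$, where
$$
R(\lambda)=\int_0^Tf(s)\int_c^{m(s)}(\lambda+\xi)E(\lambda+\xi,s)\,d\xi\,ds.
$$
Exchange the two integrations. By convexity $m$ is nondecreasing, and
$m(t)=c$. Hence, for fixed $\xi\ne c$ in $[m(0),m(T)]$, the values of $s$ for
which $\xi$ lies between $c$ and $m(s)$ form an interval $I_\xi$, and
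$\sigma(\xi-m)\le0$ on $I_\xi$. On this interval,
$$
|E(\xi-b,s)|=1,\qquad |E(\xi-ia,s)|=\re^{2a\sigma(\xi-m)}\le1.
$$
Put $k=\lambda+\xi$, with $\lambda=-b$ or $\lambda=-ia$. Since
$E_s=ik(k-l')E$, an integration by parts gives, for large $|\lambda|$,
$$
\int_{I_\xi}kEf\,ds=\left[\frac{Ef}{i(k-l')}\right]_{\partial I_\xi}
-\int_{I_\xi}E\,\frac{\partial}{\partial s}
\left(\frac{f}{i(k-l')}\right)ds=O\left(\frac1{|\lambda|}\right),
$$
uniformly in $\xi$. Thus $R(-b)$ and $R(-ia)$ tend to zero.

\smallskip
{\bf (b)} We now set $k=m+\lambda$ and $g(s)=\re^{-i\sigma m^2}f(s)$. By
(\ref{Edef}), the translated integral is
$\int_0^Tg(s)\int_{-ia}^{-b}(\lambda+m)\re^{i\sigma\lambda^2}d\lambda\,ds$,
which equals
\begin{equation}\label{explicit}
\int_0^Tg\,\frac{\re^{i\sigma b^2}-\re^{-i\sigma a^2}}{2i\sigma}\,ds
+\int_0^Tmg\left[i\int_0^a\re^{-i\sigma\rho^2}d\rho
-\int_0^b\re^{i\sigma\rho^2}d\rho\right]ds.
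\end{equation}

The first term tends to $\pi f(t)$, by the usual proof of Fourier inversion.
Indeed, $g(s)=f(t)+O(\sigma)$. Let $\chi$ be the indicator function of an
interval $|\sigma|<\delta$ contained in $[0,T]$. Then $(g-f(t)\chi)/\sigma$
is bounded, so its contribution tends to zero by the Riemann--Lebesgue lemma.
What is left is
$$
f(t)\int_{-\delta}^{\delta}
\frac{\sin(a^2\sigma)+\sin(b^2\sigma)}{2\sigma}\,d\sigma
\longrightarrow\pi f(t).
$$

By (\ref{fresnel}), the bracket in the second term is bounded by
$2C|\sigma|^{-1/2}$. It tends to $0$ if $\sigma>0$, and to
$-\sqrt{\pi/|\sigma|}\,\re^{-i\pi/4}$ if $\sigma<0$. By dominated
convergence, the second term tends to $-\int_0^tJ(s,t)f(s)\,ds$. This proves
(\ref{inversion}). \hfill{\bf QED}

\begin{rem}\label{rem:kernel}{\em
In the notation (\ref{Edef}), the kernel defined in \cite{FP} is
$$
m\left\{\int_p^\infty E(k,s)\,dk-i\int_0^\infty E(p+i\kappa,s)\,d\kappa
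\right\},\qquad p=\frac{l'(s)}2.
$$
Here $\tau=t-s>0$, and $p\le m$ by convexity. The braces contain the integral
of $E$ along the path from $p+i\infty$ through $p$ to $+\infty$. Since
$|E(\xi+i\kappa,s)|=\re^{2\tau\kappa(\xi-m)}$, the integral of $|E|$ from
$p+i\kappa$ to $m+i\kappa$ is at most $1/(2\tau\kappa)$. By Cauchy's theorem
we may therefore replace $p$ by $m$, and the kernel becomes
$$
m\,\re^{i\tau m^2}\left\{\int_0^\infty\re^{-i\tau\rho^2}d\rho
-i\int_0^\infty\re^{i\tau\rho^2}d\rho\right\}
=m\,\re^{i\tau m^2}\sqrt{\frac\pi\tau}\,\re^{-i\pi/4}=J(s,t).
$$
}\end{rem}

\begin{rem}\label{rem:const}{\em
By Proposition \ref{prop:inv}, the inversion formula with $3\pi/2$ in place
of $\pi$ fails at every point where $f(t)\ne0$. The difference can be traced
to part (d) of the proof in \cite{FP}, where the order of integration is
exchanged in a pair of integrals that do not converge absolutely. In the
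limiting case $l\equiv0$, this pair equals
$$
\lim_{a\to\infty}\int_0^t\frac{\sin(a^2(t-s))}{t-s}\,f(s)\,ds
=\frac\pi2f(t),
$$
whereas the kernel obtained after the exchange is zero.
}\end{rem}

\section{The Dirichlet to Neumann map from Green's theorem in similarity
variables}\label{sec:dtn}

\begin{prop}\label{prop:dtn}
Let $l\in C^1[0,T]$ with $l(0)=0$, and let $q$ be a solution of (\ref{ibvp}).
Then ${\cal I}(t)$ exists as an improper integral for $0<t<T$, and
$f_1(t)=q_x(l(t),t)$ is the unique bounded solution of the Volterra equation
(\ref{volterra}).
\end{prop}

\noindent{\bf Proof.} {\bf (a)} Fix $t\in(0,T)$. We evaluate $q$ and its
derivatives at
$$
(x,s)=(l(t)+2rz,\;t-r^2),
$$
and continue to write $q_t$ for the derivative in the time variable. By the
chain rule,
\begin{align*}
\partial_r(\re^{iz^2}q_x)+\partial_z(\re^{iz^2}q_t)
&=\re^{iz^2}\left[(2zq_{xx}-2rq_{xt})+(2izq_t+2rq_{xt})\right]\\
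&=2z\,\re^{iz^2}(iq_t+q_{xx})=0.
\end{align*}
Thus the form $\omega$ in (\ref{omega}) is closed.

\smallskip
{\bf (b)} The boundary $x=l(s)$ becomes the curve $z=\zeta(r)=-r\,m(s,t)$.
Differentiating $2r\zeta=l(t-r^2)-l(t)$ gives $\zeta'=m-l'(s)$. Since
$f_0'=q_t+l'q_x$, on this curve
$$
\omega=\re^{ir^2m^2}\,[m f_1(s)-f_0'(s)]\,dr.
$$
We apply Green's theorem to $\omega$ in the region
$$
0<r<\sqrt t,\qquad \zeta(r)<z<Z,
$$
where $Z>\max\zeta$. This is legitimate because the coefficients of $\omega$
are bounded, are $C^1$ inside the region, and are continuous on its closure
except possibly at one corner. (Move the three sides other than $z=Z$ inwards
by $\varepsilon$, and let $\varepsilon\to0$ using bounded convergence.) On
$r=0$ we have $q_x=f_1(t)$, and on $r=\sqrt t$ we have $q_x=q_0'$. Equating
the integrals along the two boundary paths from $(z,r)=(0,0)$ to
$(Z,\sqrt t)$, we find
\begin{multline*}
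f_1(t)\int_0^Z\re^{iz^2}dz
-\re^{iZ^2}\int_0^{\sqrt t}q_t(l(t)+2rZ,\,t-r^2)\,dr\\
=\int_0^{\sqrt t}\re^{ir^2m^2}[mf_1(s)-f_0'(s)]\,dr
+\int_{\zeta(\sqrt t)}^Z\re^{iz^2}q_0'(l(t)+2\sqrt t\,z)\,dz.
\end{multline*}
Let $Z\to\infty$. The first term tends to
$\frac12\sqrt\pi\,\re^{i\pi/4}f_1(t)$, and the second tends to zero by
bounded convergence. Hence the last integral converges. Returning to the
variables $s$ and $x$, we obtain
$$
\sqrt\pi\,\re^{i\pi/4}f_1(t)
=\int_0^t\frac{m\,\re^{i(t-s)m^2}}{\sqrt{t-s}}\,f_1(s)\,ds
-{\cal B}(t)+{\cal I}(t).
$$
Multiplication by $\sqrt\pi\,\re^{-i\pi/4}$ gives (\ref{volterra}).

\smallskip
{\bf (c)} Let $M=\max|l'|/2$, so that $|J(s,t)|\le M\sqrt{\pi/(t-s)}$. On
bounded measurable functions, with the norm $\sup_t\re^{-\beta t}|h(t)|$, the
operator $h\mapsto\frac1\pi\int_0^tJ(s,t)h(s)\,ds$ has norm at most
$$
\frac M{\sqrt\pi}\int_0^\infty\frac{\re^{-\beta\tau}}{\sqrt\tau}\,d\tau
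=\frac M{\sqrt\beta}.
$$
For $\beta>M^2$ it is a contraction. Hence $f_1$ is the only bounded solution
of (\ref{volterra}), and successive approximations converge to it.
\hfill{\bf QED}

\begin{rem}\label{rem:sign}{\em
Suppose that $f_1$ also satisfied the equation as printed in \cite{FP}.
Subtracting (\ref{volterra}) from it would give
$$
\frac\pi2f_1(t)=2\sqrt\pi\,\re^{-i\pi/4}{\cal B}(t)=O(\sqrt t),
\qquad t\to0.
$$
This is false for $l(t)=t^2$ and
$q=(1+4it)^{-1/2}\re^{-(x-1)^2/(1+4it)}$, for which $f_1(t)\to2/\re$. The
change of sign comes from the orientation of $\Gamma(t)$: when this contour
is deformed onto the real axis, it runs from right to left. As a check, for
$l\equiv0$ and $q_0=0$, equation (\ref{volterra}) reduces to the classical
formula
$$
f_1(t)=\frac{\re^{3i\pi/4}}{\sqrt\pi}\int_0^t\frac{f_0'(s)}{\sqrt{t-s}}\,ds,
$$
which is recalled in \cite[Section 2]{KG}.
}\end{rem}

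\section{Conclusions}

The Dirichlet to Neumann map for (\ref{ibvp}) has been obtained from the
chain rule, Green's theorem and one Fresnel integral, with no monotonicity or
convexity assumption on the boundary. We know of three earlier routes to
equations of this type.

The proof in \cite{FP} constructs three eigenfunctions of an ODE, represents
them by the Pompeiu formula, reduces the resulting double integral to single
integrals, and applies the inversion formula so obtained to the global
relation. Section \ref{sec:inv} replaces that spectral analysis, and Section
\ref{sec:dtn} shows that the PDE result needs neither the inversion formula
nor the global relation.

A shorter route is due to Fokas and Pelloni \cite{FP12}, and was extended to
moving intervals by Fokas, Pelloni and Xia \cite{FPX}, on whose account we
rely. The global relation is rewritten as a formula for the Fourier transform
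of $q_x$, this transform is inverted at the jump $x=l(t)$, and the order of
integration is exchanged. The last step involves
$\int_{-\infty}^\infty kE(k,s)\,dk$, which diverges, so that a regularisation
and a further argument near $s=t$ are required. In \cite{FPX} this derivation
is presented as a formal one.

The third route is potential theory, and it is the closest to Section
\ref{sec:dtn}. One proves a Green representation at interior points, using
the delta function property of the fundamental solution, and then passes to
the boundary by means of the jump relation for the double layer potential.
This is how Friedman \cite[Chapter 8]{Fr} derives the equation for the flux
in the Stefan problem. For the Schr\"odinger equation, see Kaye and Greengard
\cite{KG}, whose spatially uniform vector potential is equivalent to a moving
boundary. The form $\omega$ comes from this theory. If
$K=(4\pi i(t-s))^{-1/2}\re^{i(x-l(t))^2/4(t-s)}$, then for $r>0$
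$$
\omega=\sqrt\pi\,\re^{i\pi/4}\left[Kq_x\,dx+i(Kq_{xx}-K_xq_x)\,ds\right],
$$
which is Green's form for the pair $K$, $q_x$. The similarity variable $z$ is
also classical, as is the use of the saddle point in Section \ref{sec:inv}.
The step that we have not found in the literature is to change variables in
the form itself, before integrating it. The singular terms then cancel, and
the pole of $K$ becomes an ordinary side of the region. As a result the
interior representation, the delta function property and the jump relation
are all unnecessary.

The same device applies to $q_t=\alpha q_{xx}$ for any constant
$\alpha\ne0$, since the computation in Section \ref{sec:dtn} shows that
$\re^{-z^2/\alpha}(q_x\,dz-q_t\,dr)$ is closed. For the heat equation, the
Gaussian integral takes the place of the Fresnel integral.

\end{document}
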